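\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\f}[1]{\pmb{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\f H^1_{0,\sigma}}
\newcommand{\Vd}{(\f H^1_{0,\sigma})^*}
\newcommand{\Ha}{\f L^2_{\sigma}}
\newcommand{\Hb}{\f H^1_0}
\newcommand{\Hc}{\f H^2\cap\f H^1_0}
\newcommand{\Le}{\f L^2}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\di}{\nabla\cdot}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\newcommand{\sy}[1]{(\nabla\f{#1})_{\sym}}
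\newcommand{\sk}[1]{(\nabla\f{#1})_{\skw}}
\newcommand{\syn}[1]{(\nabla\f{#1}_n)_{\sym}}
\newcommand{\skn}[1]{(\nabla\f{#1}_n)_{\skw}}
\newcommand{\qt}{\tilde{\f q}}

\begin{document}
\title{\Large\bfseries A short proof of the existence of weak solutions\\
to the Ericksen--Leslie model with general free energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Emmrich and Lasarzik on global weak
solutions to the three-dimensional Ericksen--Leslie model with a general free
energy. The system is written as one variational equation for the velocity and
the time derivative of the director. All coupling terms then form a single
coercive bilinear term, whose limit is that of a weakly convergent sequence
paired with a strongly convergent one. A nonlinear principal part changes only
one inequality of the proof.
\end{abstract}
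\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:int}
A nematic liquid crystal flows like a liquid, yet its elongated molecules have a
locally preferred direction. The continuum theory of Ericksen~\cite{ericksen} and
Leslie~\cite{leslie} describes such a material by a velocity $\f v$ and a director
$\f d$. The velocity obeys the Navier--Stokes equations with additional elastic and
viscous stresses. The director is carried, rotated and stretched by the flow while
it relaxes a free energy. In the version considered here, the constraint
$|\f d|=1$ is not imposed, but may be penalised in the free energy.

The purpose of this article is a simpler proof of the existence theorem of Emmrich
and Lasarzik~\cite[Thm.~3.1]{EL}, with unchanged hypotheses and conclusion.

\subsection{Review of known results}
For the Dirichlet energy with a double-well potential, Lin and Liu constructed weak
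solutions first to a simplified system~\cite{linliu1} and then to the system with
Leslie stress but without stretching~\cite{linliu2}. In both cases the director
satisfies a maximum principle. Stretching destroys this principle. Wu, Xu and
Liu~\cite{wuxuliu} treated it for large viscosity. Cavaterra, Rocca and
Wu~\cite{CRW} obtained weak solutions for every positive viscosity, by a two-level
approximation that involves an $r$-Laplacian.

Emmrich and Lasarzik~\cite{EL} extended the existence result to a large class of
free energies by discretising both equations at once. We know of no other proof of
their theorem. Later work concerns weak-strong uniqueness~\cite{EL2} and, under the
unit-length constraint, measure-valued and energy-variational
solutions~\cite{lasarzik,lasarzikreiter}.

Our starting point comes from numerical analysis. If the elastic force is expressed
through the director equation, the energy law follows on testing with $\f v$ and
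$\pt\f d$. To our knowledge, this device is due to P.~Lin and Liu~\cite{plinliu} and
P.~Lin, Liu and Zhang~\cite{plinliuzhang}. For the full Leslie stress, the closest
work is that of Walkington~\cite{walkington}, who proves stability, compactness and
convergence for structure-preserving schemes. Under Parodi's relation, the
resulting formulation is the one generated by a Rayleigh dissipation function (see
Sonnet and Virga~\cite{sonnetvirga} and also~\cite{wuxuliu}).

\subsection{Free energy potential}
The potentials $F(\f d,\nabla\f d)$ admitted in~\cite{EL} consist of a strongly
elliptic quadratic form in $\nabla\f d$ and terms of lower order, which may be
nonconvex. We measure all their growth conditions by the single function
\[
 1+|\f d|^3+|\nabla\f d| ,
\]
which lies in $L^2$ for $\f d\in\f H^1$ and in $L^6$ for $\f d\in\f H^2$. This gives
the only two facts about $F$ that are needed besides coercivity. The energy is
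continuously differentiable on $\Hb$, and on bounded subsets of $\Hb$ its
variational derivative controls the $\f H^2$-norm. Neither fact involves time.

\subsection{Outline of the paper}
The proof in~\cite{EL} projects the variational derivative $\f q$ of the energy onto
a Galerkin space, rewrites the Leslie stress in terms of this projection $\f q_n$,
and tests with $(\f v_n,\f q_n)$. It relies on Stokes eigenfunctions and the
$\f H^2$-stability of the associated projections, on a separate estimate of the
discrete initial energy, and on space-time interpolation in $L^{10}$ and $L^{10/3}$.
The limits of $\f q_n$ and of the stresses are identified term by term, and the
identification of $\f q$ is redone for a nonlinear principal part.

None of these steps occurs below, for three reasons.
\begin{enumerate}
\item We discretise the single equation~\eqref{var}. It contains no projection, and
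the variational derivative is not an unknown. The Leslie stress, the elastic force
and the transport of the director together form one term
$(M\xi,L_{\f d}(\f w,\f z))$. Here $M$ is a constant positive definite matrix, and
$\xi$ collects the quantities that the dissipation bounds in $L^2$.
\item The passage to the limit takes place in the energy space. Strong convergence
of the director in $L^2(0,T;\Hb)$ makes $L_{\f d_n}(\f w,\f z)$ and the derivative of
the energy converge strongly, by continuity alone.
\item The velocity basis is arbitrary, as in Hopf's construction for the
Navier--Stokes equations~\cite{hopf}. The regularity of $\pt\f v$ is read off from
the limit equation, so no theory of the Stokes operator is needed.
\end{enumerate}
From~\cite{EL} we keep the expansion of the director in eigenfunctions of the
principal part, the absorption of subcritical terms in the $\f H^2$-estimate, and
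the use of Gronwall's lemma to compensate for the negative part of the energy. No
result of that paper is used. We quote only textbook facts, chiefly embedding
inequalities, $\f H^2$-regularity for linear systems with constant coefficients, and
Carath\'eodory's theorem.

Section~\ref{sec:pre} fixes the notation and recalls a compactness lemma.
Section~\ref{sec:model} presents the model, the two lemmas on the free energy and
the theorem, which is proved in Section~\ref{sec:proof}. Nonlinear principal parts
and examples follow in Sections~\ref{sec:more} and~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
Let $\Omega\subset\R^3$ be a bounded domain of class $\C^2$, let $T>0$, and put
$Q=\Omega\times(0,T)$. Our convention is $(\nabla\f d)_{ij}=\partial_j\f d_i$, so that
$(\f v\cdot\nabla)\f d=\nabla\f d\,\f v$. The divergence of a matrix is taken row by
row. The subscripts $\sym$ and $\skw$ indicate symmetric and skew-symmetric parts,
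and $\f a\otimes\f b:\f S=\f a\cdot\f S\f b$. All finite-dimensional norms are
Euclidean.

For functions on $\Omega$ with values in any Euclidean space, $\|\cdot\|_p$ is the
$L^p$-norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ is the integral of the
pointwise inner product. Duality pairings are written $\langle\cdot,\cdot\rangle$.
The spaces $\Ha$ and $\V$ are the closures of the solenoidal test functions in $\Le$
and $\Hb$. Both $\Hb$ and $\V$ carry the norm $\|\nabla\cdot\|$. We set
\[
 W:=\f H^2\cap\V ,
\]
with the norm of $\f H^2$. This separable Hilbert space is dense in $\Ha$, so that
$\Ha\subset W^*$. Constants $c$ may change from line to line, but never depend on
time or on the Galerkin index $n$.

\subsection{A few inequalities and a compactness lemma}
We use the embeddings $\f H^1\hookrightarrow\f L^6$ and
$\f H^2\hookrightarrow\f W^{1,6}\cap\f L^\infty$, Rellich's theorem, Korn's identity
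$\|\nabla\f v\|^2=2\|\sy v\|^2$ on $\V$, and the Gagliardo--Nirenberg
inequality~\cite{nirenberg} in the form
\begin{equation}\label{GN}
 \|\f d\|_\infty^2+\|\nabla\f d\|_3^2\le c\,\|\nabla\f d\|\,\|\f d\|_{\f H^2},
 \qquad \f d\in\Hc .
\end{equation}
The following argument is that of Friedrichs and Hopf (see~\cite{hopf}).

\begin{lemma}\label{lem:comp}
Let $X$ and $Y$ be Hilbert spaces, $X$ compactly embedded in $Y$, and let $\{y_k\}$
be an orthonormal basis of $Y$. Suppose that $f_n\rightharpoonup f$ in $L^2(0,T;X)$
and that, for each $k$, the functions $(f_n,y_k)_Y$, $n\ge k$, are bounded in
$W^{1,4/3}(0,T)$. Then $f_n\to f$ in $L^2(0,T;Y)$.
\end{lemma}
\begin{proof}
Let $\Pi_k$ be the orthogonal projection onto the span of $y_1,\dots,y_k$. As
$W^{1,4/3}(0,T)$ is compactly embedded in $L^2(0,T)$, we have $\Pi_k(f_n-f)\to0$ in
$L^2(0,T;Y)$ for fixed $k$. Hence
\[
 \limsup_{n\to\infty}\|f_n-f\|_{L^2(0,T;Y)}\le c\,\|I-\Pi_k\|_{\mathcal L(X,Y)} .
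\]
The right-hand side tends to zero as $k\to\infty$, because $\Pi_k\to I$ uniformly on
compact subsets of $Y$.
\end{proof}

\section{Ericksen--Leslie model and main result}\label{sec:model}
\subsection{Governing equations}
The system to be solved in $Q$ is
\begin{subequations}\label{strong}
\begin{align}
 \pt\f v+(\f v\cdot\nabla)\f v+\nabla p+\di\f T^E-\di\f T^L&=\f g,
 \qquad \di\f v=0,\label{nav}\\
 \f e+\lambda\sy v\f d+\gamma\f q&=0,\label{dir}
\end{align}
\end{subequations}
with $\f v=\f d=0$ on $\partial\Omega$ and $(\f v,\f d)(0)=(\f v_0,\f d_0)$. The
potential is $F=F(\f h,\f S)$, with $\f h\in\R^3$ and $\f S\in\R^{3\times3}$. Its partial
derivatives are indicated by subscripts and evaluated at $(\f d,\nabla\f d)$ unless
stated otherwise. The co-rotational derivative, the variational derivative and the
Ericksen stress are
\[
 \f e=\pt\f d+\nabla\f d\,\f v-\sk v\f d,\qquad
 \f q=\f q(\f d)=F_{\f h}-\di F_{\f S},\qquad
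 \f T^E=\nabla\f d^TF_{\f S}.
\]
The Leslie stress is
\begin{align}\label{leslie}
\begin{split}
 \f T^L={}&\mu_1(\f d\cdot\sy v\f d)\,\f d\otimes\f d+\mu_4\sy v
 +(\mu_5+\mu_6)\big(\f d\otimes\sy v\f d\big)_{\sym}\\
 &+(\mu_2+\mu_3)(\f d\otimes\f e)_{\sym}
 +\frac1\gamma\Big(\f d\otimes\big(\f e+\lambda\sy v\f d\big)\Big)_{\skw},
\end{split}
\end{align}
where $\gamma=1/(\mu_3-\mu_2)$ and $\lambda=\gamma(\mu_6-\mu_5)$. As in~\cite{EL}, the
coefficients satisfy
\begin{equation}\label{con}
 \mu_1,\ \mu_4,\ \gamma>0,\qquad
 4\gamma\big(\mu_5+\mu_6-\lambda(\mu_2+\mu_3)\big)>\big(\gamma(\mu_2+\mu_3)-\lambda\big)^2 .
\end{equation}
Parodi's relation is not required.

\subsection{A class of free energy potentials}\label{sec:free}
The hypotheses on $F\in\C^2(\R^3\times\R^{3\times3})$ are those
of~\cite[Sect.~3.2]{EL}. For all $\f h,\f a,\f b\in\R^3$ and $\f S\in\R^{3\times3}$,
\begin{subequations}\label{F}
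\begin{gather}
 F_{\f S\f S}(\f h,\f S)=\f\Lambda,\label{F1}\\
 \f\Lambda_{ijkl}=\f\Lambda_{klij},\qquad
 \f a\otimes\f b:\f\Lambda:\f a\otimes\f b\ge\eta|\f a|^2|\f b|^2,\label{F2}\\
 F(\f h,\f S)\ge\eta_1|\f S|^2-\eta_2|\f h|^2-\eta_3,\label{F3}\\
 \begin{aligned}
 |F_{\f h}(\f h,\f S)|&\le c\,\big(|\f S|^{\gamma_1/2}+|\f h|^{\gamma_2/2}+1\big),\\
 |F_{\f S\f h}(\f h,\f S)|&\le c\,\big(|\f S|^{\gamma_1/2-1}+|\f h|^{\gamma_3}+1\big).
 \end{aligned}\label{F4}
\end{gather}
\end{subequations}
Here $\f\Lambda$ is a constant tensor of order four, $\eta,\eta_1>0$,
$\eta_2,\eta_3\ge0$, $\gamma_1\in[2,10/3)$, $\gamma_2\in[6,10)$, and
$\gamma_3=(\gamma_1-2)\gamma_2/(2\gamma_1)$. In particular, $\gamma_3<2$.

Let $A\f z:=-\di(\f\Lambda:\nabla\f z)$. By~\eqref{F2} and Plancherel's theorem,
$\langle A\cdot,\cdot\rangle$ is an equivalent inner product on $\Hb$. Linear elliptic
regularity (see Morrey~\cite[Thm.~6.5.6]{morrey} or McLean~\cite[Thm.~4.18]{mclean})
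states that every $\f z\in\Hb$ with $A\f z\in\Le$ belongs to $\f H^2$ and satisfies
\begin{equation}\label{H2}
 \|\f z\|_{\f H^2}\le c_{\f\Lambda}\|A\f z\| .
\end{equation}

We now put
\[
 u:=1+|\f h|^3+|\f S|,\qquad
 a:=\max\Big\{\frac{\gamma_1}2,\ \frac{\gamma_2}6,\ 1+\frac{\gamma_3}3\Big\}
 \in\Big[1,\frac53\Big).
\]
Then
\begin{equation}\label{growth}
 |F_{\f h}|\le c\,u^a,\qquad |F_{\f S\f h}|\le c\,u^{a-1},\qquad |F_{\f S}|\le c\,u .
\end{equation}
The first two bounds follow from~\eqref{F4}. For the third, integrate $F_{\f S\f h}$
from $(0,0)$ to $(\f h,0)$, using $a-1<2/3$, and then the bounded function
$F_{\f S\f S}$ from $(\f h,0)$ to $(\f h,\f S)$. We write $u_{\f d}$ for $u$ evaluated at
$(\f d,\nabla\f d)$.

\begin{lemma}\label{lem:C1}
The functional $\F(\f d):=\int_\Omega F(\f d,\nabla\f d)\de\f x$ is continuously
differentiable on $\Hb$, with
\begin{equation}\label{Fprime}
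 \langle\F'(\f d),\f z\rangle=(F_{\f h},\f z)+(F_{\f S},\nabla\f z).
\end{equation}
The map $\F':\Hb\to\f H^{-1}$ is bounded on bounded sets.
\end{lemma}
\begin{proof}
The map $\f d\mapsto u_{\f d}$ from $\Hb$ to $L^2$ is continuous and bounded on bounded
sets. By~\eqref{growth}, $\|u_{\f d}\|$ controls $\|F_{\f h}\|_{6/5}$ and $\|F_{\f S}\|$.
So the right-hand side of~\eqref{Fprime} defines a map $G:\Hb\to\f H^{-1}$ that is
bounded on bounded sets. If $\f d_n\to\f d$ in $\Hb$, every subsequence has a further
one along which $(\f d_n,\nabla\f d_n)$ converges almost everywhere and $u_{\f d_n}$ has
a majorant in $L^2$. Thus $G$ is continuous by dominated convergence. Finally,
Fubini's theorem gives
$\F(\f d+\f z)-\F(\f d)=\int_0^1\langle G(\f d+s\f z),\f z\rangle\de s$. This shows first
that $\F$ is finite (take $\f d=0$) and then that $\F'=G$.
\end{proof}

\begin{lemma}\label{lem:H2}
If $\f d\in\Hc$, then $\f q(\f d)\in\Le$ and
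$\langle\F'(\f d),\f z\rangle=(\f q(\f d),\f z)$ for all $\f z\in\Hb$. Moreover, there are
$\kappa>0$ and, for each $R>0$, a constant $c_R$ such that
\begin{equation}\label{garding}
 (\f q(\f d),A\f d)\ge\kappa\|A\f d\|^2-c_R\qquad\text{if }\|\nabla\f d\|\le R .
\end{equation}
\end{lemma}
\begin{proof}
Let $\|\nabla\f d\|\le R$. Then $\|u_{\f d}\|\le c_R$, and~\eqref{GN} and~\eqref{H2} give
\[
 \|u_{\f d}\|_6\le c+\|\f d\|_\infty^2\|\f d\|_6+\|\nabla\f d\|_6\le c_R(1+\|A\f d\|).
\]
H\"older's inequality with $\rho:=\frac32(a-1)\in[0,1)$ yields
\begin{equation}\label{sub}
 \|u_{\f d}^a\|\le\|u_{\f d}\|^{a-\rho}\|u_{\f d}\|_6^{\rho}\le c_R(1+\|A\f d\|)^\rho .
\end{equation}
Since $F_{\f S}$ is of class $\C^1$, the chain rule applies to $F_{\f S}(\f d,\nabla\f d)$
on almost every line parallel to an axis. The resulting derivatives are bounded by
$c(u_{\f d}^a+|\nabla^2\f d|)\in L^2$. Therefore $F_{\f S}(\f d,\nabla\f d)\in\f H^1$, and
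we may integrate by parts in~\eqref{Fprime}. The chain rule and~\eqref{growth} also
show that
\begin{equation}\label{qsplit}
 \f q(\f d)=A\f d+\f r,\qquad
 \f r_i=F_{\f h_i}-\sum_{j,k}F_{\f S_{ij}\f h_k}\,\partial_j\f d_k,\qquad
 |\f r|\le c\,u_{\f d}^a .
\end{equation}
By~\eqref{sub}, $(\f q(\f d),A\f d)\ge\|A\f d\|^2-c_R(1+\|A\f d\|)^{1+\rho}$. As $\rho<1$,
Young's inequality gives~\eqref{garding} with $\kappa=1/2$.
\end{proof}

\subsection{Existence of weak solutions}
For smooth fields, $\di\f T^E=\nabla F-\nabla\f d^T\f q$, and the gradient can be
absorbed into the pressure. This leads to the notion of solution
of~\cite[Def.~3.1]{EL}.

\begin{definition}[Weak solution]\label{def:weak}
A weak solution to~\eqref{strong} is a pair
\begin{align*}
 \f v&\in L^\infty(0,T;\Ha)\cap L^2(0,T;\V)\cap W^{1,2}(0,T;W^*),\\
 \f d&\in L^\infty(0,T;\Hb)\cap L^2(0,T;\Hc)\cap W^{1,4/3}(0,T;\Le)
\end{align*}
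such that $\f v(0)=\f v_0$, $\f d(0)=\f d_0$, equation~\eqref{dir} holds in the sense of
distributions on $Q$, and
\begin{equation}\label{weak}
 \int_0^T\!\Big[-(\f v,\pt\f\varphi)+((\f v\cdot\nabla)\f v,\f\varphi)
 -(\nabla\f d^T\f q,\f\varphi)+(\f T^L,\nabla\f\varphi)\Big]\de t
 =\int_0^T\!\langle\f g,\f\varphi\rangle\de t
\end{equation}
for all solenoidal $\f\varphi\in\C_c^\infty(Q;\R^3)$.
\end{definition}

Functions in this class are continuous with values in $W^*\times\Le$ and bounded in
$\Ha\times\Hb$. They are thus weakly continuous in $\Ha\times\Hb$, and the initial
values are attained in that topology.

\begin{theorem}[{Emmrich and Lasarzik~\cite[Thm.~3.1]{EL}}]\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded domain of class $\C^2$, and let~\eqref{con}
and~\eqref{F} hold. Then~\eqref{strong} has a weak solution for all $\f v_0\in\Ha$,
$\f d_0\in\Hb$ and $\f g\in L^2(0,T;\Vd)$.
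\end{theorem}

\section{Galerkin approximation and proof of the main result}\label{sec:proof}
We first combine the two equations into one and discretise it
(Section~\ref{sec:dis}). We then bound the approximate solutions in terms of the
dissipation (Section~\ref{sec:energy}) and pass to the limit
(Section~\ref{sec:conv}).

\subsection{Galerkin approximation}\label{sec:dis}
For vector fields $\f d,\f w,\f z$, define
\[
 L_{\f d}(\f w,\f z):=\Big(\sy w,\ \ \f d\cdot\sy w\f d,\ \ \sy w\f d,\ \
 \f z+\nabla\f d\,\f w-\sk w\f d\Big).
\]
This function is linear in $(\f w,\f z)$ and takes values in
$\R^{3\times3}\times\R\times\R^3\times\R^3$. On that space, let $M$ be the linear map
\[
 M(\f D,s,\f m,\f e):=\Big(\mu_4\f D,\ \ \mu_1s,\ \
 (\mu_5+\mu_6)\f m+(\mu_2+\mu_3)\f e,\ \ \frac{\lambda\f m+\f e}{\gamma}\Big).
\]
With a pair $(\f v,\f d)$ we associate
\[
 \xi:=L_{\f d}(\f v,\pt\f d)=\big(\sy v,\ \f d\cdot\sy v\f d,\ \sy v\f d,\ \f e\big),
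 \qquad
 \qt:=-\frac{\f e+\lambda\sy v\f d}{\gamma}.
\]
Thus $|\qt|\le c|\xi|$, and the director equation~\eqref{dir} says that $\f q=\qt$.

\begin{lemma}\label{lem:struct}
(i) There is $\alpha>0$ such that $M\zeta\cdot\zeta\ge2\alpha|\zeta|^2$ for all $\zeta$.

(ii) Pointwise,
$M\xi\cdot L_{\f d}(\f w,\f z)=\f T^L:\nabla\f w-\qt\cdot(\f z+\nabla\f d\,\f w)$.

(iii) For $(\f w,\f z)\in W\times\Le$, the map $\f d\mapsto L_{\f d}(\f w,\f z)$ is
continuous from $\Hb$ to $L^2$, and
$\|L_{\f d}(\f w,\f z)\|\le c(1+\|\nabla\f d\|^2)\|\f w\|_W+\|\f z\|$.
\end{lemma}
\begin{proof}
(i) For $\zeta=(\f D,s,\f m,\f e)$, we have
\[
 M\zeta\cdot\zeta=\mu_4|\f D|^2+\mu_1s^2+(\mu_5+\mu_6)|\f m|^2
 +\Big(\mu_2+\mu_3+\frac\lambda\gamma\Big)\f m\cdot\f e+\frac1\gamma|\f e|^2 .
\]
Adding $4\gamma\lambda(\mu_2+\mu_3)$ to both sides of the last inequality
in~\eqref{con} gives $4\gamma(\mu_5+\mu_6)>(\gamma(\mu_2+\mu_3)+\lambda)^2$. Hence the
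form is positive definite.

(ii) For every vector $\f b$,
\[
 (\f d\otimes\f b)_{\sym}:\nabla\f w=\f b\cdot\sy w\f d,\qquad
 (\f d\otimes\f b)_{\skw}:\nabla\f w=-\f b\cdot\sk w\f d .
\]
So the four symmetric terms of~\eqref{leslie} account for the first three components
in $M\xi\cdot L_{\f d}(\f w,\f z)$. The skew-symmetric term contributes
$\qt\cdot\sk w\f d$ to $\f T^L:\nabla\f w$. The fourth component contributes
$-\qt\cdot(\f z+\nabla\f d\,\f w)+\qt\cdot\sk w\f d$, which proves the identity.

(iii) This is H\"older's inequality with $\f d,\nabla\f w\in\f L^6$, $\nabla\f d\in\Le$ and
$\f w\in\f L^\infty$.
\end{proof}

By~(ii), the whole system is expressed by the single equation
\begin{equation}\label{var}
 \langle\pt\f v,\f w\rangle+((\f v\cdot\nabla)\f v,\f w)
 +\big(M\xi,L_{\f d}(\f w,\f z)\big)+\langle\F'(\f d),\f z\rangle=\langle\f g,\f w\rangle
\end{equation}
for $(\f w,\f z)\in W\times\Hb$. Indeed, the choice $\f w=0$ gives $\F'(\f d)=\qt$, and
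$\f z=0$ then gives the momentum equation.

Take any sequence with dense span in $W$ and orthonormalise it in $\Le$. The
resulting $\f w_k\in W$ form an orthonormal basis of $\Ha$. Since $A^{-1}$ is compact,
symmetric and positive on $\Le$, there is an orthonormal basis $\{\f z_k\}\subset\Hc$
of $\Le$ with $A\f z_k=\sigma_k\f z_k$ and $\sigma_k>0$. The functions
$\f z_k/\sqrt{\sigma_k}$ form an orthonormal basis of $\Hb$ for the inner product
$\langle A\cdot,\cdot\rangle$. Let $W_n$ and $Z_n$ be the spans of the first $n$ of the
$\f w_k$ and $\f z_k$.

The approximate problem is to find an absolutely continuous function
$(\f v_n,\f d_n)$ with values in $W_n\times Z_n$ that satisfies~\eqref{var} for almost
all $t$ and all $(\f w,\f z)\in W_n\times Z_n$. Its initial values are chosen in
$W_n\times Z_n$ such that $\f v_n(0)\to\f v_0$ in $\Ha$ and $\f d_n(0)\to\f d_0$ in $\Hb$.
We write $\xi_n$, $\f e_n$, $\qt_n$ for the quantities associated with
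$(\f v_n,\f d_n)$.

The equations with $\f w=0$ read
\begin{equation}\label{ddis}
 \langle\F'(\f d_n),\f z\rangle=(\qt_n,\f z),\qquad\f z\in Z_n .
\end{equation}
As $\gamma\qt_n+\pt\f d_n$ depends only on $(\f v_n,\f d_n)$, they determine $\pt\f d_n$ as
a function of $(\f v_n,\f d_n)$. The equations with $\f z=0$ then determine $\pt\f v_n$.
By Lemmas~\ref{lem:C1} and~\ref{lem:struct}(iii), the coefficient vector $y$ thus
obeys a system $y'=\Phi(y)+b(t)$ with $\Phi$ continuous and $b\in L^2(0,T)$. By
Carath\'eodory's theorem (see Hale~\cite[Ch.~I, Thms.~5.1 and~5.2]{hale}), a
solution exists, and it extends to $[0,T]$ unless it becomes unbounded.

\subsection{Energy inequality and a priori estimates}\label{sec:energy}
Korn's identity gives $\|\nabla\f v_n\|\le\sqrt2\,\|\xi_n\|$, which we use without
further mention.

\begin{proposition}[A priori estimates I]\label{prop:energy}
The approximate solutions exist on $[0,T]$, and
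\begin{equation}\label{apri1}
 \sup_{t\in[0,T]}\big(\|\f v_n\|^2+\|\nabla\f d_n\|^2\big)+\int_0^T\|\xi_n\|^2\de t\le c .
\end{equation}
\end{proposition}
\begin{proof}
Choose $(\f w,\f z)=(\f v_n,\pt\f d_n)$. The convection term vanishes, and
Lemma~\ref{lem:C1} gives
\begin{equation}\label{energy}
 \frac{\mathrm d}{\mathrm dt}\Big(\frac12\|\f v_n\|^2+\F(\f d_n)\Big)+(M\xi_n,\xi_n)
 =\langle\f g,\f v_n\rangle .
\end{equation}
By~\eqref{F3},
\[
 E_n:=\frac12\|\f v_n\|^2+\F(\f d_n)+\eta_2\|\f d_n\|^2+\eta_3|\Omega|
 \ge\frac12\|\f v_n\|^2+\eta_1\|\nabla\f d_n\|^2 .
\]
Since $\f v_n$ is solenoidal and $\skn v$ is skew-symmetric,
$(\pt\f d_n,\f d_n)=(\f e_n,\f d_n)$. Lemma~\ref{lem:struct}(i) and the inequalities of
Poincar\'e and Young therefore yield
\[
 E_n'+2\alpha\|\xi_n\|^2\le\langle\f g,\f v_n\rangle+2\eta_2(\f e_n,\f d_n)
 \le\alpha\|\xi_n\|^2+c\big(\|\f g\|_{\Vd}^2+E_n\big).
\]
The sequence $E_n(0)$ converges because $\F$ is continuous. Gronwall's lemma
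gives~\eqref{apri1} on the interval of existence, which is consequently $[0,T]$.
\end{proof}

\begin{corollary}[A priori estimates II]\label{cor:apri2}
For almost all $t$ and all $\f w\in W_n$,
\begin{gather*}
 \|\f d_n\|_{\f H^2}\le c(1+\|\xi_n\|),\qquad
 \|\pt\f d_n\|\le c(1+\|\xi_n\|)^{3/2},\\
 |(\pt\f v_n,\f w)|\le c\big(\|\f g\|_{\Vd}+\|\xi_n\|\big)\|\f w\|_W .
\end{gather*}
\end{corollary}
\begin{proof}
We may take $\f z=A\f d_n\in Z_n$ in~\eqref{ddis}. By Lemma~\ref{lem:H2}
and~\eqref{apri1},
\[
 \kappa\|A\f d_n\|^2-c\le(\f q(\f d_n),A\f d_n)=(\qt_n,A\f d_n)\le c\|\xi_n\|\,\|A\f d_n\| .
\]
With~\eqref{H2}, this is the first bound. The second follows from it,
from~\eqref{GN} and from the definition of $\f e_n$, since
\[
 \|\pt\f d_n\|\le\|\f e_n\|+\|\nabla\f d_n\|_3\|\f v_n\|_6+\|\f d_n\|_\infty\|\nabla\f v_n\|
 \le c\|\xi_n\|\big(1+\|\f d_n\|_{\f H^2}^{1/2}\big).
\]
For the third, take $\f z=0$ and use~\eqref{apri1}, Lemma~\ref{lem:struct}(iii) and
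$|((\f v_n\cdot\nabla)\f v_n,\f w)|\le\|\f v_n\|\,\|\nabla\f v_n\|\,\|\f w\|_\infty$.
\end{proof}

\subsection{Convergence of the approximate solutions}\label{sec:conv}
\begin{proposition}\label{prop:conv}
There is a pair $(\f v,\f d)$ such that, along a subsequence,
\begin{align*}
 \f v_n&\stackrel{*}{\rightharpoonup}\f v&&\text{in }L^\infty(0,T;\Ha)\cap L^2(0,T;\V),\\
 \f d_n&\stackrel{*}{\rightharpoonup}\f d&&\text{in }L^\infty(0,T;\Hb)\cap L^2(0,T;\Hc)
   \cap W^{1,4/3}(0,T;\Le),\\
 (\f v_n,\f d_n)&\to(\f v,\f d)&&\text{in }L^2(0,T;\Ha\times\Hb)
   \text{, and in }\Ha\times\Hb\text{ for almost all }t,\\
 \xi_n&\rightharpoonup\xi=L_{\f d}(\f v,\pt\f d)&&\text{in }L^2(Q).
\end{align*}
\end{proposition}
\begin{proof}
The first two lines follow from Proposition~\ref{prop:energy} and
Corollary~\ref{cor:apri2}. These results also bound the coefficients
$(\f v_n,\f w_k)$ and $\langle A\f d_n,\f z_k\rangle=\sigma_k(\f d_n,\f z_k)$ in
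$W^{1,4/3}(0,T)$ for fixed $k$ and $n\ge k$. Lemma~\ref{lem:comp} with
$(X,Y)=(\V,\Ha)$ and with $(X,Y)=(\Hc,\Hb)$ gives the third line, after a further
extraction.

The product of a strongly and a weakly convergent sequence in $L^2(Q)$ converges
weakly in $L^1(Q)$ to the product of the limits. Hence
$\syn v\f d_n\rightharpoonup\sy v\f d$ and $\f e_n\rightharpoonup\f e$ in $L^1(Q)$, and then
also in $L^2(Q)$ by~\eqref{apri1}. The same argument, applied to the product of
$\f d_n$ and $\syn v\f d_n$, treats the second component of $\xi_n$. The first
component is linear in $\f v_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k$ and $(\f w,\f z)\in W_k\times Z_k$. The functions $\f d_n(t)$ are uniformly
bounded in $\Hb$ and converge there for almost all $t$. Lemmas~\ref{lem:C1}
and~\ref{lem:struct}(iii) and dominated convergence in time thus give
\[
 L_{\f d_n}(\f w,\f z)\to L_{\f d}(\f w,\f z)\ \text{ in }L^2(Q),\qquad
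 \F'(\f d_n)\to\F'(\f d)\ \text{ in }L^2(0,T;\f H^{-1}).
\]
Moreover, $((\f v_n\cdot\nabla)\f v_n,\f w)=(\nabla\f v_n,\f w\otimes\f v_n)$, and
$\f w\otimes\f v_n\to\f w\otimes\f v$ in $L^2(Q)$. We integrate the approximate equation
over $(0,t)$ and let $n\to\infty$. In each nonlinear term, one factor converges
strongly and the other at least weakly. For all $t$ outside a fixed null set, we
obtain
\begin{multline}\label{limit}
 (\f v(t)-\f v_0,\f w)+\int_0^t\Big[((\f v\cdot\nabla)\f v,\f w)
 +\big(M\xi,L_{\f d}(\f w,\f z)\big)+\langle\F'(\f d),\f z\rangle\Big]\de s\\
 =\int_0^t\langle\f g,\f w\rangle\de s .
\end{multline}
Every term is continuous in $(\f w,\f z)\in W\times\Hb$, so~\eqref{limit} extends to
this space by density.

With $\f z=0$, identity~\eqref{limit} reads $\f v(t)=\f v_0+\int_0^t\f f\de s$ in $W^*$,
where
\begin{gather*}
 \langle\f f,\f w\rangle:=\langle\f g,\f w\rangle-((\f v\cdot\nabla)\f v,\f w)
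 -\big(M\xi,L_{\f d}(\f w,0)\big),\\
 \|\f f\|_{W^*}\le c\big(\|\f g\|_{\Vd}+\|\xi\|\big)\in L^2(0,T).
\end{gather*}
Hence $\f v\in W^{1,2}(0,T;W^*)$, $\pt\f v=\f f$ and $\f v(0)=\f v_0$. Also $\f d(0)=\f d_0$,
because evaluation at $t=0$ is a bounded linear map from $W^{1,4/3}(0,T;\Le)$ to
$\Le$.

With $\f w=0$, identity~\eqref{limit} and the separability of $\Hb$ show that
$\F'(\f d)=\qt$ for almost all $t$. By Lemma~\ref{lem:H2}, this means
$\f q(\f d)=\qt\in L^2(Q)$. So~\eqref{dir} holds almost everywhere in $Q$.
Lemma~\ref{lem:struct}(ii) now becomes
\[
 M\xi\cdot L_{\f d}(\f w,0)=\f T^L:\nabla\f w-\nabla\f d^T\f q\cdot\f w .
\]
Here $\nabla\f d^T\f q$ is integrable over $Q$, and so is $\f T^L$, since
$|\f T^L|\le c(1+|\f d|^2)|\xi|$. Testing $\pt\f v=\f f$ with a solenoidal
$\f\varphi\in\C_c^\infty(Q;\R^3)$ gives~\eqref{weak}.
\end{proof}

\begin{remark}
The form $(M\xi,\xi)$ is convex and continuous on $L^2$, and $\F$ is continuous on
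$\Hb$. Integrating~\eqref{energy} and using Proposition~\ref{prop:conv}, we see that
the solution also satisfies, for almost all $t$,
\[
 \frac12\|\f v(t)\|^2+\F(\f d(t))+\int_0^t(M\xi,\xi)\de s
 \le\frac12\|\f v_0\|^2+\F(\f d_0)+\int_0^t\langle\f g,\f v\rangle\de s .
\]
\end{remark}

\section{Nonlinear principal part}\label{sec:more}
Following~\cite[Sect.~5]{EL}, we now allow a small nonlinear perturbation of the
tensor $\f\Lambda$. With $c_{\f\Lambda}$ from~\eqref{H2}, we assume that
\begin{equation}\label{Theta}
 F_{\f S\f S}(\f h,\f S)=\f\Lambda+\f\Theta(\f h,\f S),\qquad
 |\f\Theta(\f h,\f S)|\le c_{\f\Theta},\qquad c_{\f\Theta}\,c_{\f\Lambda}<1 .
\end{equation}

\begin{theorem}\label{thm:more}
Theorem~\ref{thm:main} holds with~\eqref{Theta} in place of~\eqref{F1}.
\end{theorem}
\begin{proof}
Section~\ref{sec:proof} uses~\eqref{F1} only through Lemmas~\ref{lem:C1}
and~\ref{lem:H2}. Up to~\eqref{qsplit}, the proofs of these lemmas need only that
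$F_{\f S\f S}$ is bounded. In~\eqref{qsplit}, the $i$th component of $\f q(\f d)$ acquires
the term $-\sum_{j,k,l}\f\Theta_{ijkl}\,\partial_j\partial_l\f d_k$. By~\eqref{H2}, the
$\Le$-norm of this additional vector field is at most
$c_{\f\Theta}c_{\f\Lambda}\|A\f d\|$. Hence~\eqref{garding} holds with
$\kappa=(1-c_{\f\Theta}c_{\f\Lambda})/2$.
\end{proof}

\begin{remark}
The threshold for $c_{\f\Theta}$ printed in~\cite[Sect.~5.1]{EL} is proportional to
$c_{\f\Lambda}$. We take this to be a misprint and do not claim it literally: the
constant in~\eqref{H2} can be increased at will, and the proof there uses
$c_{\f\Lambda}$ as a lower bound for $A$. What that proof requires is the coercivity of
$\frac12\|A\f z\|^2-4c_{\f\Theta}^2\|\f z\|_{\f H^2}^2$ on $\Hc$. This
implies~\eqref{Theta} for the best constant $c_{\f\Lambda}$.
\end{remark}

\section{Some examples}\label{sec:ex}
Both examples are taken from~\cite[Sect.~6]{EL}, where further ones can be found.

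\subsection{Dirichlet energy with Ginzburg--Landau penalisation}
The potential $F=\frac12|\f S|^2+\frac1{4\varepsilon^2}(|\f h|^2-1)^2$
satisfies~\eqref{F} with $A=-\Delta$, $\gamma_1=2$ and $\gamma_2=6$. In this case $a=1$
and $\rho=0$, so the term $\f r$ in~\eqref{qsplit} is bounded in $\Le$ by the energy
estimate alone.

\subsection{Simplified Oseen--Frank energy}
For $k_1,k_2,\varepsilon>0$, let
\[
 F(\f d,\nabla\f d)=k_1(\di\f d)^2+k_2|\nabla\times\f d|^2
 +\frac1\varepsilon(|\f d|^2-1)^2 .
\]
Then $\f a\otimes\f b:\f\Lambda:\f a\otimes\f b=2k_1(\f a\cdot\f b)^2+2k_2|\f a\times\f b|^2$,
so~\eqref{F1}, \eqref{F2} and~\eqref{F4} hold. The pointwise bound~\eqref{F3} fails
for large symmetric trace-free $\f S$. However, it was used only after integration
over $\Omega$, in the lower bound for $E_n$. That bound remains true with
$\eta_1=\min\{k_1,k_2\}$ and $\eta_2=\eta_3=0$, because
$\|\nabla\f d\|^2=\|\di\f d\|^2+\|\nabla\times\f d\|^2$ on $\Hb$. The proof therefore
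covers this energy as well.

\end{document}
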